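# Irreducibility, genus and Galois groups of Hahn polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Xu conjectured that the Hahn polynomials for the hypergeometric distribution are irreducible as polynomials in the variable and the sample size, apart from one trivial factor. We prove this over $\mathbb C$, for all admissible real parameters, and also for the classical Hahn polynomials. For the hypergeometric family we show further that the associated plane curve is nonsingular when the two parameters are equal. When they differ, the curve has nearly maximal genus and the Galois group is the full symmetric group. Except in a few small degrees, it follows that only finitely many specializations over a given number field are reducible. We obtain analogous results for nonbinary Krawtchouk polynomials.

## 1. Introduction

Let $Q_n(x;\alpha,\beta,N)$ be the Hahn polynomial and $(t)_k$ the rising factorial. Put

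$$R_n(x,y)=(-y)_n\,Q_n(x;-\ell_1-1,-\ell_2-1,y)=\sum_{k=0}^n\frac{(-n)_k(n-\ell_1-\ell_2-1)_k(-x)_k(k-y)_{n-k}}{(-\ell_1)_k\,k!}.$$

For integers $\ell_1,\ell_2\ge n$, these are the orthogonal polynomials of the hypergeometric distribution with sample size $y$. Iliev and Xu found that they occur as the factors of bivariate Hahn polynomials that vanish on large sets of lattice points. They conjectured [IX, Conjecture 4.5] that $R_n$ is irreducible in $\mathbb Q[x,y]$, unless $\ell_1=\ell_2$ and $n$ is odd. In that case it should be $y-2x$ times an irreducible polynomial.

We write $R_n^*=R_n/(y-2x)$ in the exceptional case and $R_n^*=R_n$ otherwise. Throughout, $n\ge2$.

### Previous results

To my knowledge, the conjecture was accessible only in special cases. It holds when the leading form of $R_n$, a Jacobi polynomial, is irreducible over $\mathbb Q$. For $\ell_1=\ell_2=n$, [IX, Proposition 4.4] reduces it to an equation between two products of consecutive terms, of the kind studied by Beukers, Shorey and Tijdeman [BST].

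Iliev and Xu proposed the conjecture as an analogue of Schur's theorem that the Laguerre polynomials are irreducible with Galois group $S_n$. In that tradition, Deng [De] recently gave a proof of Stieltjes' irreducibility conjecture for Legendre polynomials, and Cullinan [Cu] treated Krawtchouk polynomials of special degrees. Hajir and Wong [HW] proved that generalized Laguerre polynomials of fixed, large enough degree have only finitely many reducible specializations. Cullinan, Hajir and Sell [CHS] did the same for a one-parameter family of Jacobi polynomials. In these two families the discriminant is an explicit product, so the branch points are known. No such formula is available for $R_n$.

### New results

**Theorem 1.** *Let $\ell_1,\ell_2$ be real numbers, both greater than $n-1$ or both negative. Then $R_n^*$ is irreducible in $\mathbb C[x,y]$.*

The first range contains the Iliev–Xu conjecture. The second is the whole classical range $\alpha,\beta>-1$.

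**Theorem 2.** *Let $\ell_1,\ell_2\ge n$ be real, and let $C$ be the complex projective plane curve $R_n^*=0$.*

1. *If $\ell_1=\ell_2$, then $C$ is nonsingular.*
2. *If $\ell_1\ne\ell_2$, then $C$ has geometric genus at least $(n-1)(n-4)/2$.*

The bound in (2) is within $n-1$ of the largest possible genus in degree $n$.

**Theorem 3.** *Let $\ell_1,\ell_2\ge n$ be real and distinct. Then the Galois group of $R_n$ over $\mathbb C(y)$ is $S_n$.*

**Corollary 4.** *Let $\ell_1,\ell_2\ge n$ be rational and let $\mathbb K$ be a number field. Suppose that $n\ge5$ if $\ell_1\ne\ell_2$, and that $n\ge8$ if $\ell_1=\ell_2$. Then $R_n^*(x,N)$ is irreducible in $\mathbb K[x]$ for all but finitely many $N\in\mathbb K$.*

Exceptions do occur. One has $(n,\ell_1,\ell_2,N)=(5,6,7,16)$; see [IX, Example 2.5].

**Theorem 5.** *Let $q>1$ be real, $q\ne2$. The Krawtchouk polynomial*
$$K_n(x,y)=[z^n]\,(1-z)^x(1+(q-1)z)^{y-x}$$
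*has Galois group $S_n$ over $\mathbb C(y)$. If $q$ is rational, $n\ge6$ and $\mathbb K$ is a number field, then $K_n(x,N)$ is irreducible over $\mathbb K$ for all but finitely many $N\in\mathbb K$.*

We do not determine the Galois group when $\ell_1=\ell_2$. For the classical range we prove only Theorem 1.

The proofs use the real locus of the curve. A single component passes through so many collinear lattice points that it must have full degree. The oscillation of the curve about the lattice lines produces almost the maximal number of real inflection points, and Klein's formula converts these into a lower bound for the genus. A large genus, in turn, obstructs imprimitive monodromy.

## 2. Basic formulas

Unless stated otherwise, $\ell_1,\ell_2>n-1$. Put

$$u=x,\quad v=y-x,\quad L=\ell_1+\ell_2,\quad a=\ell_1-n+1,\quad b=\ell_2-n+1,\quad \tau=\frac a{a+b}.$$

Let $T$ have the distribution $\mathrm{Beta}(a,b)$, whose density is proportional to $t^{a-1}(1-t)^{b-1}$. Define

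$$F(u,v)=\mathbb E\,[z^n]\,(1-(1-T)z)^u(1+Tz)^v=\sum_{k=0}^n(-1)^kc_k\binom uk\binom v{n-k},\tag{1}$$

where $c_k=(b)_k(a)_{n-k}/(a+b)_n>0$. The product in (1) equals $\sum_k\binom uk(-z)^k(1+Tz)^{y-k}$, and

$$\mathbb E\,T^{n-k}=\frac{(a)_n}{(a+b)_n}\,\frac{(n-L-1)_k}{(-\ell_1)_k}.$$

Hence $R_n=(-1)^nn!\,\frac{(a+b)_n}{(a)_n}F$, and we may work with $F$.

Interchanging $(u,\ell_1)$ with $(v,\ell_2)$ multiplies $F$ by $(-1)^n$. **We therefore assume $a\le b$.** There is also a central symmetry, which appears in the proof of [IX, Proposition 2.7]:

$$F(\ell_1-u,\ell_2-v)=(-1)^nF(u,v).\tag{2}$$

As a rational identity, it holds for real parameters too. Next,

$$uF(u-1,v)+vF(u,v-1)=(y-n)F(u,v),\tag{3}$$

$$(\ell_1-u)F(u+1,v)+(\ell_2-v)F(u,v+1)=(L-n-y)F(u,v).\tag{4}$$

Here (3) holds term by term in (1), and (4) follows from (2) and (3). Together they give the Hahn difference equation

$$u(\ell_2-v)F(u-1,v+1)+\chi F(u,v)+v(\ell_1-u)F(u+1,v-1)=0,\tag{5}$$

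where $\chi=n(L+1-n)-u(\ell_2-v)-v(\ell_1-u)$.

We need two standard facts.

**(I)** *The curve $F=0$ meets the line at infinity in $n$ distinct points.* The leading form is $\mathbb E(Ty-u)^n/n!$. At $y=1$ it is a multiple of ${}_2F_1(-n,n-L-1;-\ell_1;u)$ and does not vanish at $u=0,1$. Its roots are therefore simple, by the hypergeometric differential equation. In particular, the roots of $F(u,y-u)$ are $O(|y|)$ and unramified at $y=\infty$.

**(II)** *For $n-2<y<L-n+2$, the polynomial $F(u,y-u)$ has $n$ simple real roots $u_0(y)<\dots<u_{n-1}(y)$.* Indeed, the monic Hahn polynomials satisfy $p_{k+1}=(x-\beta_k)p_k-\gamma_kp_{k-1}$ with real coefficients. For $1\le k<n$, the number $\gamma_k$ is a positive multiple of $(y-k+1)(L+1-k-y)$; see [IX, §2.3].

### Signs on lattice lines

For an integer $0\le i<n$, formula (1) gives, term by term,

$$\frac{F(u,i)}{(-u)_{n-i}}>0\quad(u<n-i),\qquad \frac{(-1)^nF(i,v)}{(-v)_{n-i}}>0\quad(v<n-i).\tag{6}$$

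Both quotients are polynomials. So $F$ vanishes on

$$\Lambda=\{(u,v)\in\mathbb Z^2:\ u,v\ge0,\ u+v\le n-1\},$$

and both partial derivatives of $F$ are nonzero at every point of $\Lambda$.

Now let $u,v>-1$ and $u+v<n$, and put $j=n-1-u-v$. Write the coefficient in (1) as a Cauchy integral. Move the contour onto the cuts $[1/(1-T),\infty)$ and $(-\infty,-1/T]$, and substitute $p=T+1/z$. This gives

$$-\pi F=A\sin\pi u+(-1)^nB\sin\pi v,\tag{7}$$

with the positive functions

$$A=\mathbb E\int_T^1(1-p)^up^v(p-T)^j\,dp,\qquad B=\mathbb E\int_0^T(1-p)^up^v(T-p)^j\,dp.$$

Call the line $u+v=m$ *level $m$*. For an integer $0\le m<n$, formula (7) on this line reads $-\pi F=(A+(-1)^jB)\sin\pi u$. Equivalently,

$$F(u,m-u)=\frac{(-u)_{m+1}}{(m+1)!}\,\Phi_m(u),\qquad \Phi_m(u)=\mathbb E(P-T)^j,\tag{8}$$

where $P\sim\mathrm{Beta}(v+1,u+1)$ is independent of $T$. The function $\Phi_m$ is a polynomial of degree $j$. On $(-1,m+1)$ it has the sign of $A+(-1)^jB$.

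Taking $j=0$ gives $u_i(n-1)=i$. Taking $j=1$ shows that the roots on level $n-2$ are

$$0,1,\dots,n-2\quad\text{and}\quad u^*=n-1-n\tau.\tag{9}$$

Call an integer level $m$ *active* if $0\le m\le n-2$ and $m\equiv n\pmod 2$, so that $j$ is odd.

**Lemma 6.** *On an active level, $\Phi_m$ is strictly decreasing on $(-1,m+1)$. Moreover $\Phi_m(m/2)\ge0$, with equality exactly when $a=b$.*

*Proof.* A beta distribution is strictly stochastically increasing in its first parameter and decreasing in its second. Since $j$ is odd, this gives the first claim. At $u=m/2$, the variable $P$ is symmetric about $1/2$. If $a=b$, so is $T$, and the odd moment vanishes. Increasing $b$ strictly increases it. ∎

## 3. Proof of Theorem 1

Let $G$ be the irreducible factor of $F$ in $\mathbb R[u,v]$ that vanishes at $(0,n-1)$. Since $G$ has a nonsingular real zero, it is irreducible over $\mathbb C$.

We use a parity observation. Suppose that along a closed polygon $F$ vanishes only at points of $\Lambda$, and changes sign at exactly two of them. Then $G$ vanishes at both of these or at neither. Indeed, at a point of $\Lambda$ only one of $G$ and $F/G$ vanishes. So $G$ changes sign exactly at those of the two points where it vanishes, and its number of sign changes is even.

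We apply this to the points $(0,m-1)$ and $(0,m)$, for $1\le m\le n-1$. Between them, $F(0,v)=c_0\binom vn$ has sign $(-1)^{n-m}$.

- If $m\not\equiv n\pmod 2$, use the boundary of the rectangle $[-M,0]\times[m-1,m]$. Inside its right side, $F$ is negative. On the horizontal sides $F$ is positive for $u<0$, by (6). On the left side $F$ is positive if $M$ is large.
- If $m\equiv n\pmod 2$ and $m\ge2$, use the triangle with third vertex $(1,m-1)$. Inside its vertical side, $F$ is positive. Inside the horizontal side it is negative, by (6). Inside the hypotenuse $u<1\le m/2$, so $F$ is negative by (8) and Lemma 6.

If $n$ is even, it follows that $G$ vanishes at $(0,0),\dots,(0,n-1)$. Since $G(0,v)\not\equiv0$, we get $\deg G=n$.

If $n$ is odd, then $G$ vanishes at $(0,1),\dots,(0,n-1)$, so $\deg G\ge n-1$. Suppose that $F/G$ is linear. Then it defines the tangent line $c_0v=c_nu$ at the origin. This line enters the square $[0,1]^2$, and by (6) it can leave only through $(1,1)$. Hence $F(\frac12,\frac12)=0$, and Lemma 6 gives $a=b$. Conversely, if $a=b$, then $u-v$ divides $F$ by antisymmetry. This proves the theorem for $\ell_1,\ell_2>n-1$.

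Now let $\ell_2\le\ell_1<0$, and define $F$ by the sum in (1). All $c_k$ are still positive, so (6) holds. Identity (8) persists when $\Phi_m$ is defined by the expanded formula

$$(m+2)_j(a+b)_j\,\Phi_m(u)=\sum_k(-1)^k\binom jk(u+1)_k(v+1)_{j-k}(a)_k(b)_{j-k}.$$

Up to normalization, the right side is the sum (1) of degree $j$, with $(v+1,u+1)$ in place of $(a,b)$, evaluated at $(-a,-b)$. By (2), replacing $(a,b)$ with $(u-\ell_1,v-\ell_2)$ multiplies it by $(-1)^j$. The factor $(a+b)_j$ also has sign $(-1)^j$.

Thus, for $0\le u\le m$, the value $\Phi_m(u)$ is a positive multiple of $\mathbb E(P-T')^j$, where $T'\sim\mathrm{Beta}(u-\ell_1,v-\ell_2)$. On an active level, stochastic comparison gives $\Phi_m(u)\ge0$ for $0\le u\le m/2$. Equality holds only if $u=m/2$ and $\ell_1=\ell_2$. This is all that the argument above used from Lemma 6. ∎

## 4. The real locus

From now on $\ell_1,\ell_2\ge n$, that is, $1\le a\le b$.

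**Lemma 7.** *For each real $u$, the polynomial $F(u,\cdot)$ has at most one negative zero, and such a zero is simple. The same holds with $u$ and $v$ interchanged.*

*Proof.* The Laguerre polynomial $\phi(X)=\sum_{i=0}^n\binom u{n-i}X^i/i!$ satisfies
$$X\phi''+(u-n+1+X)\phi'=n\phi.$$
On $(0,\infty)$ it therefore has no positive local maximum and no negative local minimum. So it has at most one zero there.

Put $\psi(X)=\mathbb E\big[(1-T)^n\phi\big(XT/(1-T)\big)\big]$. In the variable $\log X$, this is an average of translates of $\phi$ against a multiple of the log-concave weight $e^{a\eta}(1+e^\eta)^{-a-b-n}$. Convolution with a log-concave function preserves the property of having at most one sign change [Ka]. So $\psi$ changes sign at most once on $(0,\infty)$. It is positive for large $X$.

For $w>0$, termwise integration gives
$$(-1)^n\Gamma(w)F(u,-w)=\int_0^\infty\psi(X)X^{w-1}e^{-X}\,dX.$$
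If this vanishes, then $\psi$ changes sign at some $X_0$. The derivative in $w$ then equals
$$\int_0^\infty\psi(X)\log(X/X_0)\,X^{w-1}e^{-X}\,dX>0.$$
So every zero is simple, and there is at most one. The proof did not use $a\le b$, so it applies to the other variable too. ∎

For each active level $m$, define the *cells*

$$Z_{m,i}=(i-1,i)\times(m-i,m-i+1)\qquad(1\le i\le m),$$

$$Z_{m,0}=(-\infty,0)\times(m,m+1),\qquad Z_{m,m+1}=(m,m+1)\times(-\infty,0).$$

By (7), a zero of $F$ with $u,v\ge0$ and $y\le n-2$ lies in $\Lambda$ or in one of the square cells. In a square cell, $F$ is a nowhere vanishing analytic multiple of

$$\Psi=\log|A\sin\pi u|-\log|B\sin\pi v|.$$

**Lemma 8.** *In each square cell, $\Psi_{uu}<0<\Psi_{vv}$.*

*Proof.* If a positive random variable $Y$ has a log-concave density, then $s\mapsto \mathbb E\,Y^s/\Gamma(s+1)$ is log-concave [Bo]. Differentiating twice at $s=0$ gives $\operatorname{Var}\log Y\le\pi^2/6$.

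The functions $A$ and $B$ are, up to a constant, the integrals of
$$t^{a-1}(1-t)^{b-1}(1-p)^up^v|p-t|^{\,n-1-u-v}$$
over the triangles $0<t<p<1$ and $0<p<t<1$. All exponents are nonnegative. After normalization we therefore get a log-concave probability density on each triangle. Under either density, the affine functions $p$, $1-p$ and $|p-t|$ have log-concave densities, by Prékopa's theorem.

The second derivatives of $\log A$ and $\log B$ in $u$ are the corresponding variances of $\log(1-p)-\log|p-t|$. Those in $v$ are the variances of $\log p-\log|p-t|$. All four thus lie in $[0,2\pi^2/3]$. Since $(\log|\sin\pi u|)''\le-\pi^2$, the lemma follows. ∎

**Proposition 9.** *Every branch of $C$ through a real point is real.*

*Proof.* Points at infinity are nonsingular by (I). By (2) and (II), we need only consider $y\le n-2$. Points with $u<0$ or $v<0$ are nonsingular by Lemma 7, and points of $\Lambda$ are nonsingular by (6). At a singular point in a square cell, the Hessian has negative determinant by Lemma 8. Such a point is a node with two real branches. ∎

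### Vertical and horizontal cells

A *vertical arc* is a nonsingular piece of the curve that is a graph $u=f(v)$ joining two lattice points $(i,h)$ and $(i,h+1)$. Horizontal arcs are defined symmetrically. A cell is *vertical* if the curve in it consists of vertical arcs, one ending at each corner. *Horizontal* cells are defined likewise.

The cell $Z_{m,0}$ is vertical. This follows from Lemma 7 and the signs on the rectangle in Section 3. By symmetry, $Z_{m,m+1}$ is horizontal.

A square cell is vertical if $\Phi_m>0$ on its open antidiagonal. Indeed, $\Psi$ is then positive on the antidiagonal. It is strictly concave in $u$ and tends to $-\infty$ at the vertical sides. So each horizontal segment contains exactly two zeros, both simple, one on each side of the antidiagonal. The two resulting graphs can end only at corners, and exactly one half-branch enters the cell at each corner. Hence one graph joins the left corners and the other joins the right corners.

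In the same way, a square cell is horizontal if $\Phi_m<0$ on its open antidiagonal.

Let $\lambda_m$ be the number of integers $u\in[0,m]$ with $\Phi_m(u)\ge0$. By Lemma 6, $\lambda_m>m/2$, and

$$Z_{m,i}\text{ is vertical for } i<\lambda_m\text{ and horizontal for } i>\lambda_m.\tag{10}$$

**Lemma 10.** *If $m$ and $m-2$ are active, then $\lambda_m\ge\lambda_{m-2}+1$.*

*Proof.* Put $I=A+(-1)^jB$ on $\Lambda$. It has the sign of $\Phi$, and it is positive when $j$ is even. By (7), $F_v-F_u=(-1)^uI$ on $\Lambda$.

Let $(u,v)\in\Lambda$ lie on an active level $y\le n-4$. We must show that $I(u,v)\ge0$ implies $I(u+1,v+1)\ge0$. By Lemma 6 we may assume $u>v$. Differentiating (4) and (3) gives

$$(L-n-y)\,I(u,v)=(\ell_2-v)\,I(u,v+1)-(\ell_1-u)\,I(u+1,v),$$

$$(n-2-y)\,I(u+1,v+1)=(u+1)\,I(u,v+1)-(v+1)\,I(u+1,v).$$

Put $r=I(u,v+1)/I(u+1,v)>0$. Then

$$I(u,v)\ge0\iff r\ge\frac{\ell_1-u}{\ell_2-v},\qquad I(u+1,v+1)\ge0\iff r\ge\frac{v+1}{u+1}.\tag{11}$$

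Suppose that $I(u,v)\ge0>I(u+1,v+1)$. By (11),
$$\kappa(u,v):=(u+1)(\ell_1-u)-(v+1)(\ell_2-v)<0.$$
A step by $(1,1)$ changes $\kappa$ by $\ell_1-\ell_2-2(u-v)<0$. So $\kappa$ stays negative along this diagonal. By (11), $I$ then stays negative from $(u+1,v+1)$ up to level $n-2$. On that level, however,
$$\Phi_{n-2}=\frac{v+1}n-\tau=-\frac{\kappa}{n(a+b)}>0,$$
a contradiction. ∎

## 5. Proof of Theorem 2

We use Klein's formula [Kl], as extended to arbitrary singularities by Schuh [Sc]; see also [Vi, Wa]. Let an absolutely irreducible real plane curve have degree $D\ge2$ and class $D^*$. For a branch $\xi$, let $\mu_\xi$ be its multiplicity and $\mu_\xi^*$ the multiplicity of the dual branch. Then

$$D^*-D=\sum_\xi\Big(\mu_\xi^*\,\mathbf 1[\text{the tangent of }\xi\text{ is real}]-\mu_\xi\,\mathbf 1[\text{the centre of }\xi\text{ is real}]\Big).$$

Only finitely many terms are nonzero.

Let $C$ have degree $D$, genus $g$, and $W$ nonsingular real inflection points. By Proposition 9, nonreal branches contribute nonnegative terms. So $D^*-D\ge W-\sum_\xi(\mu_\xi-1)$. The Riemann–Hurwitz formula gives $D^*=2g-2+2D-\sum_\xi(\mu_\xi-1)$. Therefore

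$$2g-2+D\ge W.\tag{12}$$

It remains to count inflection points. By Rolle's theorem, each vertical arc has a point with vertical tangent, and each horizontal arc has a point with horizontal tangent. Mark one such point on each arc.

Consider the $\binom n2$ points of $\Lambda$ on levels $0,\dots,n-2$. Call such a point *good* if it is a corner of two vertical cells or of two horizontal cells. The two arcs at a good point form a single smooth graph. By Rolle's theorem again, there is an inflection point strictly between their marked points. Different good points give different inflection points.

On an active level, the point $(i,m-i)$ is a corner of $Z_{m,i}$ and $Z_{m,i+1}$. By (10), at most two points on that level are not good. Since level $0$ has only one point, the active levels contain at most $n-1$ such points in total.

Between two active levels, the point $(i,m-1-i)$ is a corner of $Z_{m,i+1}$ and $Z_{m-2,i}$. By (10) and Lemma 10, it is good unless $\lambda_{m-2}\le i<\lambda_m$. Put $\lambda=\lambda_{n-2}$. Summing over $m$ gives at most $\lambda-1$ exceptions. For odd $n$, the origin is one more. Hence

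$$\#\{\text{good points}\}\ge\binom n2-(n-1)-\lambda.\tag{13}$$

The corresponding inflection points lie in $y\le n-1<L/2$, so the symmetry (2) doubles their number.

**The case $\ell_1\ne\ell_2$.** If $i<\lambda$, then (9) gives $u_i(n-2)=i=u_i(n-1)$, where the first value is a limit. The graph of $u_i$ over $[n-2,n-1]$ is the vertical arc ending at $(i,n-1-i)$, and $u_i'$ vanishes at its marked point.

By (2), $u_i(L-y)=\ell_1-u_{n-1-i}(y)$. So if also $n-1-i<\lambda$, then $u_i'$ vanishes again at a reflected marked point. Between the two, $u_i''$ vanishes. This gives at least $2\lambda-n$ further inflection points. Thus

$$W\ge n(n-1)-2(n-1)-2\lambda+(2\lambda-n)=n^2-4n+2.$$

Now (12) gives $2g\ge(n-1)(n-4)$.

**The case $\ell_1=\ell_2$.** Here $\Phi_m(m/2)=0$ on every active level.

If $n$ is even, then $Z_{m,i}$ is vertical for $i\le m/2$ and horizontal for $i>m/2$. All points are good except the $n/2$ points on $u=v$. So $W\ge n(n-2)$, and $D=n$.

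If $n$ is odd, then $\lambda=(n-1)/2$, and (13) gives $W\ge(n-1)(n-3)$. The arcs involved lie off the line $u=v$, so they belong to $C$, which has degree $D=n-1$.

In both cases $W\ge D(D-2)$. By (12), $g\ge(D-1)(D-2)/2$, so $C$ is nonsingular. ∎

## 6. Proof of Theorem 3

Now $\tau<1/2$. The Galois group $\Gamma$ is the monodromy group of the roots $u_0,\dots,u_{n-1}$. It is transitive by Theorem 1, so we may assume $n\ge3$. We show that $\Gamma$ contains a transposition and is primitive. These two properties imply $\Gamma=S_n$.

### 6.1. A transposition

It suffices to find a real $y_1$ at which all roots are simple and exactly two are nonreal. Indeed, join $n-1$ to $y_1$ by a path avoiding the zeros of the discriminant, and return along the conjugate path. All roots at $n-1$ are real, so this loop acts as a transposition.

**Suppose $n\tau\ge1$.** Take $y_1=n-3$. By (8), the roots are $0,\dots,n-3$ and those of

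$$\Phi_{n-3}=(s-\tau)^2+\frac{s(1-s)}n+\operatorname{Var}T,\qquad s=\frac{v+1}{n-1}.$$

As a quadratic in $s$, the sum of the first two terms has discriminant $(1-4n\tau(1-\tau))/n^2<0$. So $\Phi_{n-3}$ has no real root, as required.

**Suppose $n\tau<1$.** The horizontal arc in $Z_{n-2,n-1}$ joins $(n-2,0)$ to $(n-1,0)$. By (9), it has an interior point on level $n-2$. Hence $y$ attains its minimum $y_0\le n-2$ on this arc at an interior point $(\hat u,\hat v)$. Here $n-2<\hat u<n-1$ and $\hat v<0$.

For $v<0$ we have

$$(-1)^nF(u,v)=\sum_kc_k\binom uk\frac{(|v|)_{n-k}}{(n-k)!}.\tag{14}$$

At $(\hat u,\hat v)$ this sum is zero, and only the term $k=n$ is negative. Comparing that term with the term $k=n-1$ gives
$$|\hat v|<\frac{c_n}{nc_{n-1}}=\frac{\ell_2}{na}\le\frac{\ell_2}n.$$
Consequently, for $0<u\le n-2$ and $\hat v\le v\le0$, the coefficient in (5) satisfies

$$\chi=na+(n-u)\ell_2+|v|(\ell_1-2u)>2\ell_2-n|v|>0.$$

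Put $f(u)=(-1)^nF(u,y_0-u)$. Then $f(\hat u)=0$, and $f(\hat u+1)>0$ by (14). Equation (5) now gives $f(\hat u-1)>0$, then $f(\hat u-2)<0$, and so on. The signs alternate as long as the argument exceeds $\max(0,y_0)$.

Choose a noninteger $y_1$ slightly below $y_0$. Put $f_1(u)=(-1)^nF(u,y_1-u)$ and $h=\max(0,\lceil y_1\rceil)$. Then:

- $f_1(i)$ has sign $(-1)^{h-i}$ for integers $0\le i<h$, by (6);
- $f_1(i)>0$ for integers $i\ge h$, by (14);
- $f_1$ takes a negative value in $(i,i+1)$ whenever $h\le i\le n-4$ and $i\equiv n\pmod 2$, by continuity.

So $f_1$ has at least $h+2\lfloor(n-2-h)/2\rfloor\ge n-3$ sign changes. It also has a root near $\hat u$, which is nonreal by the minimality of $y_0$. Hence $f_1$ has exactly two nonreal roots and $n-2$ simple real roots.

### 6.2. Primitivity

Suppose that $\Gamma$ preserves a partition of the roots into $k\ge2$ blocks of size $d\ge2$. Choose $d$ maximal, so that $\Gamma$ acts primitively on the blocks.

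For a block $\beta$, put $S_r(\beta)=\sum_{i\in\beta}u_i^r$, a function of $y$. Let $\nu$ be the least $r\ge1$ for which $S_r(\beta)$ depends on $\beta$. Then $\nu\le d$. By primitivity on the blocks, the $k$ functions $S_\nu(\beta)$ are distinct.

Let $X$ be the normalization of $C$. The blocks give a factorization $X\to Y\to\mathbb P^1$ of the map $y$, with degrees $d$ and $k$. The two function field extensions are generated by $u$ and $S_\nu$, both integral over $\mathbb C[y]$. Their ramification over finite $y$ is therefore bounded, respectively, by the degrees of the nonzero polynomials

$$\prod_\beta\ \prod_{\substack{i,i'\in\beta\\ i\ne i'}}(u_i-u_{i'})\qquad\text{and}\qquad\prod_{\beta\ne\beta'}\big(S_\nu(\beta)-S_\nu(\beta')\big).$$

By (I), these degrees are at most $n(d-1)$ and $\nu k(k-1)$. So the total ramification $\mathcal R$ of $X\to\mathbb P^1$ over finite $y$ satisfies

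$$\mathcal R\le n(d-1)+d\nu k(k-1)=n(n-1)-n(d-\nu)(k-1).\tag{15}$$

There is no ramification at infinity. Thus Theorem 2 gives $\mathcal R=2g-2+2n\ge n(n-1)-2(n-1)$. Comparing with (15), we obtain

$$(d-\nu)(k-1)\le1.\tag{16}$$

**Suppose $\nu\ge2$.** Then all blocks have the same sum at $y=n-2$. By (9), $u^*$ must be an integer. Hence $u_i(n-2)=i$ for $i\le u^*$, and $u_i(n-2)=i-1$ for the $n\tau$ indices $i>u^*$.

Subtract the values of $S_r(\beta)$ at $n-1$ and $n-2$. It follows that

$$\sum_{i\in\beta,\ i>u^*}\big(i^r-(i-1)^r\big)$$

is independent of $\beta$ for $1\le r<\nu$. So the sets $\{i\in\beta:i>u^*\}$ have the same power sums of orders $0,\dots,\nu-2$. In particular, they all have the same size $\rho=d\tau$, and $1\le\rho<d/2$. They are disjoint, so Newton's identities force $\nu-2<\rho$.

With (16), this gives
$$d-1\le\nu\le\rho+1<d/2+1.$$
Hence $d=3$, $\nu=2$ and $k=2$. But then the roots $0,\dots,5$ at $y=5$ split into two blocks with equal sums. This is impossible, because their total is $15$.

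**Suppose $\nu=1$.** By (16), $d=k=2$. Let $z$ be $u$ minus the mean of the four roots. Up to a constant factor,

$$F=z^4+p_2z^2+p_3z+p_4=(z^2-Sz+U)(z^2+Sz+V),$$

where the quadratic factors correspond to the blocks. The coefficient $p_3=S(U-V)$ is a polynomial in $y$ of degree at most $3$. It vanishes exactly when the roots are symmetric about their mean.

At $y=2$ the roots are $0,1,2,3-4\tau$, with $1<3-4\tau<3$. They are not symmetric, so $p_3\not\equiv0$. By (8) and (2), the zeros of $p_3$ are therefore exactly $3$, $L/2$ and $L-3$.

Both $S^2$ and $(U-V)^2$ lie in $\mathbb C[y]$, so $S^2$ divides $p_3^2$. By (II), $S$ is holomorphic at each zero of $p_3$. Thus every zero of $S^2$ has even order, and $S\in\mathbb C[y]$. But an element of $\Gamma$ that interchanges the blocks sends $S$ to $-S$. So $S=0$ and $p_3=0$, a contradiction.

Hence $\Gamma$ is primitive, and $\Gamma=S_n$. ∎

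## 7. Proof of Corollary 4

Let $\ell_1\ne\ell_2$. We use a specialization argument of the kind in [HW, CHS]. By Theorem 3, the splitting field of $R_n$ over $\mathbb K(y)$ is the function field of a geometrically irreducible curve $\widetilde X$ with an action of $S_n$.

Put $X_r=\widetilde X/(S_r\times S_{n-r})$ for $1\le r\le n/2$. Outside the finitely many zeros of the discriminant, a factor of degree $r$ of $R_n(x,N)$ over $\mathbb K$ gives a $\mathbb K$-point of $X_r$ above $N$.

The genus of $X_r$ is the dimension of the space of $(S_r\times S_{n-r})$-invariant holomorphic differentials on $\widetilde X$. The permutation representation on $r$-subsets contains the one on points. By Frobenius reciprocity and Theorem 2,
$$g(X_r)\ge g(X_1)\ge(n-1)(n-4)/2\ge2.$$
By Faltings' theorem [Fa], each $X_r(\mathbb K)$ is finite.

Let $\ell_1=\ell_2$. Then $C$ is nonsingular of degree $D\ge8$. Debarre and Klassen [DK] proved that a nonsingular plane curve of degree $D\ge7$ has only finitely many points of degree at most $D-2$ over a number field. A reducible specialization at $N$ gives a point above $N$ of degree at most $D/2$. So there are only finitely many such $N$. ∎

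## 8. Proof of Theorem 5

Take $T$ in (1) to be the constant $\tau=1-1/q$. Then $K_n=q^nF$. After interchanging $u$ and $v$ if necessary, we may assume $\tau<1/2$.

The symmetry (2) is lost, but (II) now holds for all $y>n-2$. Equations (4) and (5) hold with $\ell_1-u$ replaced by $\tau$, with $\ell_2-v$ replaced by $1-\tau$, and with $L-n-y$ and $L+1-n$ replaced by $1$.

Formulas (3) and (6)–(9), Lemmas 6–8 and the irreducibility proof carry over, with $\tau=1/2$ playing the role of $a=b$. In Lemma 10 we have $\kappa=(u+1)\tau-(v+1)(1-\tau)$, which again decreases along diagonals. In Section 6.1 we have $\chi=n-u(1-\tau)-v\tau>0$ directly. So the monodromy group is transitive and contains a transposition, and (13) holds.

Fact (I) is replaced by the Hermite limit [Sz, §2.82]. It gives Puiseux expansions

$$u_i(y)=\tau y+h_i\sqrt{\tau(1-\tau)y}+O(1),$$

where $h_0<\dots<h_{n-1}$ are the zeros of the Hermite polynomial for the standard Gaussian weight. Thus the ramification at infinity is $\lfloor n/2\rfloor$. All branches at infinity are real, since all $u_i(y)$ are real for large $y$. So Proposition 9 and (12) hold.

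Let $\lceil n/2\rceil\le i<\lambda$. Then $u_i'$ vanishes at a marked point and tends to $\tau$ from above as $y\to\infty$. So $u_i''$ vanishes beyond the marked point. Adding these inflection points to those counted in (13) gives
$$W\ge\binom n2-(n-1)-\lceil n/2\rceil.$$
By (12),

$$\mathcal R=2g-2+2n-\lfloor n/2\rfloor\ge\binom n2-(n-1).\tag{17}$$

In deriving (15), use the power sums of $u_i-\tau y=O(|y|^{1/2})$. This does not change $\nu$, and it halves the upper bound. Together with (17), it again yields (16).

The case $\nu\ge2$ is excluded exactly as before. In the case $\nu=1$, the polynomial $p_3$ has degree at most $1$ and its only zero is $y=3$, so the same argument applies. The Galois group is therefore $S_n$.

Finally, (17) gives $2g\ge\binom n2+\lfloor n/2\rfloor-3n+3\ge3$ for $n\ge6$. So $g\ge2$, and the first argument of Section 7 completes the proof. ∎
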